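# Faster Dynamic Similarity Graph Construction, and the Cost of Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

Laenen, Macgregor and Sun (ICML 2025) maintain kernel density estimates, and a sparse approximation of the similarity graph of $n$ points, under point insertions. For the Gaussian kernel their amortised update time is $n^{1/4+o(1)}$. We lower the exponent for both problems to any constant above $7-4\sqrt3\approx0.0718$. We then allow points to be deleted, and determine the optimal exponent for graph approximations that preserve degrees up to a constant factor: it is $1/2$. The lower bound is unconditional.

## 1 Introduction

Let $X\subset\mathbb R^d$ consist of $n$ points, and let $k$ be a kernel. Kernel density estimation (KDE) asks for approximations to $\mu_q=\sum_{x\in X}k(q,x)$ for the points $q$ of a query set $Q$. When $Q=X$, these sums are the degrees of the *similarity graph* $F$, in which $x$ and $y$ are joined with weight $k(x,y)$. This graph is the input to spectral clustering, and its quadratic size makes a sparse substitute desirable.

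Laenen, Macgregor and Sun [LMS25] keep all the estimates, and such a substitute, up to date while points are inserted into $X$. We improve both of their main theorems, and we treat deletions. For the Gaussian kernel the amortised update times are as follows, where $\eta>0$ is any constant.

| Maintained object | [LMS25] | This paper |
|---|---|---|
| $(1\pm\varepsilon)$-estimates, data insertions | $\varepsilon^{-2}n^{1/4+o(1)}$ | $O(\varepsilon^{-2}n^{0.072})$, Theorem 3.1 |
| Similarity graph, insertions | $n^{1/4+o(1)}$ | $O(n^{0.072})$, Theorem 4.1 |
| Degree-preserving similarity graph, insertions and deletions | not treated | $O(n^{1/2+\eta})$ and $\Omega(\sqrt n)$, Theorem 5.1 |

The first result rests on a data-dependent hashing structure that is built online and never relocates a stored point.

The second result needs a further idea. The hashing structure is fast because all queries share one small sample of the data. Joining each vertex to its sampled neighbours would give the sampled vertices far too much weight, so we redistribute this weight along short random walks.

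The third result comes from the fact that a single point can account for a total relative degree change of order $\sqrt n$. Positive definiteness of the kernel prevents anything larger.

**Related Work.** For static Gaussian KDE, Charikar, Kapralov, Nouri and Siminelakis [CKNS20] obtain query exponent $0.25$, and $0.173$ with data-dependent hashing. We use their subsampling by weight class, together with the idea of [LMS25] of storing queries in the hash tables. Spherical filters and their asymmetric versions come from [BDGL16, Chr17, ALRW17]. Recentring between rounds of hashing comes from data-dependent hashing [AR15, ALRW17]. Asymmetric filters have been applied to static KDE in [Asy25], which reports query exponent $0.1865$ in linear space, and $0.05$ with space exponent $4.15$. Other dynamic work maintains a KDE estimator [LSXYZ22], or a sparsifier for smooth kernels [DJSSW22].

Cluster-preserving sparsifiers were introduced in [SZ19] and built from KDE in [MS23]. Replacing edges by sampled walks appears in [CCLPT15] and, dynamically, in [DGGP19]. Our algorithm for deletions uses the logarithmic method [BS80] and hashing-based importance sampling [CS17].

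## 2 Preliminaries

Section 2.1 gives two hashing tools, Section 2.2 specifies the kernels, and Section 2.3 defines the graph guarantees. Proofs are in Appendix A.

### 2.1 Locality Sensitive Hashing and Filtering

The first tool, based on the hash family of [DIIM04], reduces to sets of bounded diameter.

**Lemma 2.1.** For every $\sigma\in(0,1)$ there are a constant $\Delta\ge1$ and a randomised online procedure with the following properties. Given a stream of at most $2N$ points, it discards each point or assigns it to a *cell*, in $\widetilde O(1)$ time. Every cell has squared diameter at most $\Delta$. Two points at distance at most $1$ share a cell with probability at least $N^{-\sigma}/2$.

For the second tool, fix $0<\alpha\le\tau$ and $\rho_1,\rho_2,\kappa>0$. The *gap* of a left unit vector $u$ and a right unit vector $v$ is $\tau(1-\langle u,v\rangle)$. Put $\rho_\pm=(\sqrt{\rho_1}\pm\sqrt{\rho_2})^2$ and

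$$
\beta=\frac{2\tau\sqrt{\rho_1\rho_2}}{\alpha(2\tau-\alpha)},\qquad
\Gamma(\tau,s)=\frac{(s-\alpha)\tau}{2}\left(\frac{\rho_+}{\alpha(2\tau-s)}-\frac{\rho_-}{s(2\tau-\alpha)}\right).
$$

A *filter* is a pair of halfspaces, one for testing left vectors and one for testing right vectors.

**Lemma 2.2.** There is a random family of $N^{O(\kappa)}$ filters such that:

- (a) a left vector passes $\widetilde O(N^{\kappa\rho_1})$ filters in expectation, and a right vector passes $\widetilde O(N^{\kappa\rho_2})$;
- (b) a pair of gap at most $\alpha$ passes a common filter with high probability;
- (c) a pair of gap at least $s$ passes $\widetilde O(N^{-\kappa\beta(s-\alpha)})$ common filters in expectation;
- (d) if $\alpha\le s<2\tau$, the expectation in (c) is also $\widetilde O(N^{-\kappa\Gamma(\tau,s)})$.

The constant in $O(\kappa)$ depends only on upper bounds for $\tau/\alpha$, $\rho_1$ and $\rho_2$.

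### 2.2 Kernel Density Estimation

We call $k(x,y)=\phi(\|x-y\|^2)$ *log-convex* if $\phi$ is continuous, decreases strictly from $\phi(0)=1$ to $0$, and has a convex logarithm. We assume that $\phi$, its inverse and a one-sided derivative can be evaluated. Examples, at any bandwidth, are the Gaussian kernel $e^{-\|x-y\|^2}$ and the exponential kernel $e^{-\|x-y\|}$. We write $k(q,S)=\sum_{x\in S}k(q,x)$, and use the same notation for sums of matrix entries.

### 2.3 Approximate Similarity Graphs

The graph $F$ has a unit loop at every vertex, so $\deg(x)=k(x,X)\ge1$. Let $D$ be its degree matrix. For a graph $G$, let $L_G$ be its Laplacian and $w_G(S)$ the weight of the edges leaving $S$. The conductance $\Phi_G(S)$ is $w_G(S)$ divided by the smaller of the volumes of $S$ and its complement. Let $\lambda_j(G)$ be the $j$th smallest eigenvalue of the normalised Laplacian.

Let $S_1,\dots,S_h$ be a partition of $X$ minimising $\max_i\Phi_F(S_i)$. As in [SZ19, LMS25], a graph $G$ on $X$ with $\widetilde O(n)$ edges is an *approximate similarity graph* if

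$$
\Phi_G(S_i)=O(h\,\Phi_F(S_i))\ \text{ for all } i,\qquad \lambda_{h+1}(G)=\Omega(\lambda_{h+1}(F)).
$$

We prove a guarantee that does not refer to $h$.

**Definition 2.3.** A random graph $G$ on $X$ with unit loops *$(C,\theta)$-approximates* $F$ if there is a high-probability event $\mathcal E$ on which

$$
C^{-1}L_F-\theta D\preceq L_G\preceq CL_F+\theta D,
$$

and such that $\mathbb E[\mathbf 1_{\mathcal E}\,w_G(S)]\le C\,w_F(S)$ for every $S\subseteq X$.

**Lemma 2.4.** Suppose $G$ has $\widetilde O(n)$ edges and $(C,\theta)$-approximates $F$, where $C\ge1$ is constant and $\theta\le1/(2C)$. On $\mathcal E$, every $x$ satisfies $C^{-1}-\theta\le\deg_G(x)/\deg(x)\le C+\theta$. If $\lambda_{h+1}(F)\ge2C\theta$, then $G$ is an approximate similarity graph with probability at least $9/10$.

We use two published results.

**Lemma 2.5** (matrix Chernoff, [Tro12]). Let $Y_j$ be independent positive semidefinite $n\times n$ matrices, let $0<\varepsilon<1$, and let $B\succeq\sum_j\mathbb EY_j$ be positive definite. If $Y_j\preceq\varepsilon^2B/(C\log n)$ for a large enough constant $C$, then $-\varepsilon B\preceq\sum_j(Y_j-\mathbb EY_j)\preceq\varepsilon B$ with high probability.

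**Lemma 2.6** ([ADKKP16, Theorem 1.1]). Consider an $n$-vertex graph with polynomially bounded weight ratio, under obliviously chosen edge insertions and deletions. With high probability, one can maintain a $(1\pm\varepsilon)$-spectral sparsifier with $n\cdot\mathrm{poly}(\log n,1/\varepsilon)$ edges in amortised time $\mathrm{poly}(\log n,1/\varepsilon)$.

### 2.4 Convention & Assumption

Throughout,

$$\gamma=7-4\sqrt3=(2-\sqrt3)^2<0.0718 .$$

Updates are fixed in advance and start from the empty set, so an initial data set is loaded by insertions. In time bounds, $n$ is the largest size of $X$ so far; elsewhere it is the current size. We use real arithmetic and omit a factor $d$ from running times.

The proofs use a small constant $\sigma>0$. An exponent $O(\sigma)$ hides an absolute constant. All other hidden constants, including the power of the logarithm in $\widetilde O$, may depend on $\sigma$. We assume $n$ is large, since bounded instances can be handled exactly. High probability means $1-n^{-C}$ for any prescribed $C$. Our procedures take polynomial expected time even after a failure, so failures contribute negligibly to expected running times.

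A *sample of rate $p$* contains each point independently with probability $p$, decided when the point arrives.

## 3 Dynamic Kernel Density Estimation

**Theorem 3.1 (Main Result 1).** Let $k$ be log-convex, let $\eta>0$ be fixed, and let $0<\varepsilon<1$. There is a data structure that supports insertions of data points, and insertions and deletions of query points, in amortised time $O(\varepsilon^{-2}n^{\gamma+\eta})$. It explicitly stores an estimate $\hat\mu_q$ for every $q\in Q$. At any time, each estimate satisfies

$$|\hat\mu_q-\mu_q|\le\varepsilon\max\{\mu_q,1\}$$

with high probability.

Under the assumption $\mu_q\ge1$ of [LMS25], this is a $(1\pm\varepsilon)$-approximation. Their exponent is $1/4$ for the Gaussian kernel and $4/27$ for the exponential kernel, so both are improved. For the $t$-Student kernel their bound $n^{o(1)}$ remains better. Proofs for this section are in Appendix B.

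### 3.1 Reporting Close Pairs

Both insertion results use the following structure, which we call a *reporter*. It receives *left* points, which may later be deleted, and *right* points, which are never deleted. A *pair* consists of a left point and a right point that are present at a common time.

**Lemma 3.2.** Let $k$ be log-convex and $0<w<1$. Suppose at most $N_1$ left points and $N_2$ right points are inserted, where $N_1,N_2\le N$ and $N_1N_2\le wN^2$. With high probability, one can report every pair with $k(q,x)\ge w$ as soon as both its points are present. The expected total time is

$$N^{\gamma+O(\sigma)}\,(N+\mathcal W/w),$$

where $\mathcal W$ is the sum of $k(q,x)$ over all pairs.

The reporter alternates between recentring a bucket and filtering it. Filters are more effective on smaller spheres, so we want centres close to the points. The next lemma finds them online.

**Lemma 3.3.** Fix constants $0<\delta\le\Delta/2$. Suppose at most $N$ points, of squared diameter at most $\Delta$, arrive online. In $\widetilde O(1)$ time per point, each can be assigned on arrival to one of $O(\log^2N)$ *groups*, as follows. When a group is opened, it receives a *witness set* $S$ of points that have already arrived, with mean $m$ and variance $V=|S|^{-1}\sum_{y\in S}\|y-m\|^2$. The group gets at most $|S|$ members, and each member $x$ satisfies $\|x-m\|^2\le V+\delta$.

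The witnesses certify that a large sphere is used only when many pairs are far apart. Large spheres therefore reduce the total number of pairs quickly. Small spheres reduce the number of pairs at each fixed distance quickly. The following inequality shows that one of these two effects always suffices, and it determines $\gamma$.

**Lemma 3.4.** Suppose $\rho_1,\rho_2\ge\gamma$ and $\rho_1+\rho_2=2\gamma+\alpha$. For all $\alpha\le s\le\tau$,

$$\Gamma(\tau,\tau)\ge1-\alpha-\gamma\qquad\text{or}\qquad\Gamma(\tau,s)\ge s-\alpha-\gamma .$$

### 3.2 Maintaining the Estimates

We restart whenever $|X|$ doubles, so that a power of two $n=\Theta(|X|)$ bounds the number of data points. Query insertions are split into batches of $n$, and each batch has its own copy of the structure below.

Divide kernel values into classes $(w,2w]$ for $w=1/2,1/4,\dots,1/n$, with the last class extended down to $0$. For each *level* $\mu\in\{1,2,4,\dots,n\}$ and each $w$, take $L=\Theta(\varepsilon^{-2}\log n)$ independent samples $B_{\mu,w,\ell}$ of $X$ of rate $w/\mu$. Define

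$$
Z_\mu(q)=\frac1L\sum_{\ell,w}\ \sum_{\substack{x\in B_{\mu,w,\ell}\\ k(q,x)\text{ in class }w}}\frac{\mu}{w}\,k(q,x).
$$

Each query has a current level $\mu$, and its estimate is $Z_\mu(q)$. For each sample, a reporter finds the terms of this sum. Its right points are the sample, and its left points are the queries at level $\mu$. Samples for the last class have size $O(\log n)$ with high probability, and are scanned directly.

A new query starts at level $n$, and halves its level while $\mu>1$ and $Z_\mu(q)\le\mu$. From then on, it doubles its level whenever $Z_\mu(q)>4\mu$.

## 4 Dynamic Similarity Graph Construction

**Theorem 4.1 (Main Result 2).** For every $\eta>0$ there are constants $C,c>0$ such that the following holds for every log-convex kernel. Under point insertions, one can explicitly maintain a graph with $\widetilde O(n)$ edges that $(C,n^{-c})$-approximates $F$, in expected amortised time $O(n^{\gamma+\eta})$.

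By Lemma 2.4, this graph is an approximate similarity graph with probability at least $9/10$ whenever $\lambda_{h+1}(F)\ge2Cn^{-c}$. The analysis in [LMS25] uses order $\log n/\lambda_{h+1}(F)$ edges per vertex, so it gives $\widetilde O(n)$ edges when this eigenvalue is at least inverse polylogarithmic. Theorem 4.1 covers that range, and its algorithm needs neither $h$ nor the eigenvalue. Proofs are in Appendix C.

### 4.1 The Construction

Again we restart on doubling, so that $n$ is a known upper bound on $|X|$. Put $R=n^\sigma$.

**Types.** Run Theorem 3.1 with $Q=X$ and $\varepsilon=1/2$, using its own randomness, and condition on a successful run. The *scale* $\mu(x)$ is the largest power of $R$ that $\max\{1,\frac23\hat\mu_x\}$ has reached so far. Scales never decrease, and $\mu(x)\le\deg(x)\le3R\mu(x)$.

Ignore pairs with $k(q,x)\le1/(nR)$. Every other ordered pair $(q,x)$ of distinct vertices gets a permanent *type* $(\mu_1,\mu_2,w)$. Here $\mu_1,\mu_2$ are the scales of $q,x$ just after the later of them arrives, and $w$ is the power of $1/R$ with $w/R<k(q,x)\le w$. There are $O(1)$ types.

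Fix a type and put $\mu=\min\{\mu_1,\mu_2\}$. Let $M_{qx}=k(q,x)$ for pairs of this type, and $M_{qx}=0$ otherwise. Every vertex in a pair of this type has degree at least $\mu$.

**Lemma 4.2.** Let $A,B$ be independent samples of $X$ whose rates have product at most $R^4w/\mu$. The nonzero entries of $M$ in $A\times B$ can be listed as they appear, in expected total time $n^{1+\gamma+O(\sigma)}$.

We may therefore see more columns of $M$ if we look at fewer rows. Put

$$\pi_i=\min\{1,R^{i+4}w/\mu\},$$

and let $I\le2/\sigma$ be the first index $i\ge0$ with $\pi_i=1$. Layer $i$ of the construction samples rows at rate $R^{-i}$ and columns at rate $\pi_i$.

**Pilot samples.** Take independent samples $B^*$ of rate $\pi_0$, and $A_i^*$ of rate $R^{-i}$ for $0\le i<I$.

- A row $q$ is *active* if $M(q,B^*)/\pi_0\ge\mu/R^2$. Let $M'$ be $M$ with its inactive rows set to zero.
- A column $x$ is *$i$-heavy* if $M'(A_i^*,x)\ge wR^2$.

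Both properties persist once they hold.

**Trials.** A trial takes fresh independent samples $A_i$ of rate $R^{-i}$ and $B_i$ of rate $\pi_i$, for $0\le i\le I$. In particular $A_0=X$. Each nonzero entry $M'_{q_0x_0}$ with $x_0\in B_0$ launches two independent *walkers* of mass $M'_{q_0x_0}/\pi_0$. A walker moves to a prescribed sample by choosing a neighbour in it with probability proportional to $M'$.

1. The *short walker* moves from $x_0$ to some $q'\in A_0$, and puts its mass on the edge $\{q_0,q'\}$.
2. The *long walker* starts at $x_0$. At $x_i$, if $i=I$ or $x_i$ is not $i$-heavy, it stops and puts its mass on $\{q_0,x_i\}$. Otherwise it moves to some $q_{i+1}\in A_{i+1}$ and then to some $x_{i+1}\in B_{i+1}$.

Thus a long walker continues until it reaches a column that will not be overloaded. Let $H$ be the sum, over all types, of the average of $R^3$ independent trials. We output the sparsifier of $H$ from Lemma 2.6 with $\varepsilon=1/2$, with all loops set to weight one.

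### 4.2 Analysis for Dynamic Updates

**Lemma 4.3.** At any fixed time, $H$ with unit loops $(O(1),O(1/R))$-approximates $F$.

**Lemma 4.4.** The graph $H$ can be maintained through $n$ insertions in expected total time $n^{1+\gamma+O(\sigma)}$.

The weights of $H$ have polynomially bounded ratio, and its updates are independent of the sparsifier's randomness. Theorem 4.1 therefore follows from these lemmas and Lemma 2.6, on taking $\sigma$ small.

## 5 Similarity Graphs under Deletions

Theorem 3.1 cannot extend to data deletions with time independent of $|Q|$, since repeatedly inserting and deleting a few points can change every estimate. For the similarity graph, the answer is different.

**Theorem 5.1 (Main Result 3).** Let $k$ be the Gaussian kernel, and allow both insertions and deletions.

1. For all fixed $\varepsilon,\eta>0$ there is $c>0$ such that a graph with $\widetilde O(n)$ edges that $(1+\varepsilon,n^{-c})$-approximates $F$ can be explicitly maintained in expected amortised time $O(n^{1/2+\eta})$.
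2. Fix $C\ge1$ and let $d\ge2\ln n$. Suppose an algorithm explicitly maintains a graph whose degrees are all within a factor $C$ of those of $F$, with probability at least $2/3$ at each time. On some sequence with at most $2n$ points present, its expected amortised number of edge changes is $\Omega\big(\sqrt n\,e^{-\ln^2n/(2d)}\big)$. This is $\Omega(\sqrt n)$ when $d\ge\ln^2n$.

By Lemma 2.4, the lower bound applies to the guarantee in part 1 and in Theorem 4.1. We do not claim it for graphs that distort degrees arbitrarily.

### 5.1 The Lower Bound

*Proof of part 2.* Put $t=\frac12\ln n$ and $\xi=e^{2t^2/d}\le n^{1/4}$. Choose $n$ independent uniform points from $\{\pm\sqrt{t/d}\}^d$. Any two satisfy

$$\mathbb E\,k(x,y)=e^{-2t}\cosh(2t/d)^d\le\xi/n .$$

Fix an outcome with average degree at most $2\xi$. At least $n/2$ of its points have degree at most $4\xi$.

Insert $m=\lceil5C^2\xi\sqrt n\rceil$ points at the origin, or sufficiently close to it. Since $k(x,0)=n^{-1/2}$, every original point now has degree more than $5C^2\xi$. With probability at least $1/3$, the algorithm is correct both before and after these insertions. In that case $n/2$ of its degrees rose from at most $4C\xi$ to at least $5C\xi$, so at least $n/4$ edges changed.

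Delete the $m$ points, and repeat this round $\lceil\sqrt n\rceil$ times. The $O(m\sqrt n)$ updates cause $\Omega(n\sqrt n)$ expected changes. ∎

### 5.2 The Algorithm

The algorithm uses the following sampler, in which the search cost is added to the output size rather than multiplied by it.

**Lemma 5.2.** Subsets $S$ of a stream of at most $n$ points can be maintained in expected time $n^{1/2+O(\sigma)}$ per insertion or deletion, supporting the following query. Given a stream point $z$ and an *intensity* $\lambda\le n^{2\sigma}$, return an independent $\mathrm{Poisson}(\lambda k(z,x))$ number of copies of every $x\in S$. A query takes expected time $n^{O(\sigma)}(\sqrt n+\lambda k(z,S))$. With high probability over the hash functions, all queries have exactly this distribution.

We restart once the number of updates reaches half the size that $X$ had at the last restart. The insertions of a phase can then be numbered within $1,\dots,n$, where $n=\Theta(|X|)$ is a power of two. Each pair of points is split between the left half $B$ and the right half $B'$ of exactly one dyadic interval. We treat each interval separately, starting when all of $B$ has been inserted.

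**Thresholds.** For a live point $u\in B\cup B'$, let

$$e(u)=1+\sum_{y\in B\text{ live}}k(u,y)\le2\deg(u).$$

Unlike $\deg(u)$, this quantity never increases. The point has a *threshold* $\mu(u)$, initially $n$. It also holds a test sample, drawn from the live points of $B$ with intensity $L_0/\mu(u)$, where $L_0=\Theta(\log n)$. While $\mu(u)>1$ and fewer than $2L_0$ sampled copies are live, we halve $\mu(u)$ and redraw the test sample.

**Edges.** Put $L=n^{2\sigma}$ and $\mu_{xz}=\min\{\mu(x),\mu(z)\}$. Between live points $x\in B$ and $z\in B'$, we keep an independent $\mathrm{Poisson}(Lk(x,z)/\mu_{xz})$ number of edges, each of weight $\mu_{xz}/L$.

When a point arrives or changes its threshold, we redraw its edges for this interval. This takes one sampler query for each threshold class of the opposite half. A deleted point loses its edges. We output the sparsifier from Lemma 2.6 of the union over all intervals, with unit loops. The analysis is in Appendix D.

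## 6 Conclusion

Under insertions, both density estimates and similarity graphs can be maintained with exponent below $0.072$. With deletions, the exponent for degree-preserving Gaussian similarity graphs is exactly $1/2$.

We have not shown that $\gamma$ is optimal for insertions, but there appears to be little room left for hashing. Take $n^{0.3}$ random unit vectors, each repeated $n^{0.7}$ times, and $n$ queries, each of which may have correlation $0.3$ with one of them. Density estimates detect these correlations. The trade-off of [ALRW17] handles this instance in total time $n^{1+g}$ only when $\sqrt g+0.3\sqrt{0.7+g}\ge\sqrt{0.273}$, which requires $g>0.067$. This is evidence, and not a lower bound.

We also leave open whether $C$ in Theorem 4.1 can be replaced by $1+\varepsilon$. Our hidden factors are large, and we make no claim about practical performance.

## References

- [ADKKP16] I. Abraham, D. Durfee, I. Koutis, S. Krinninger, R. Peng. On fully dynamic graph sparsifiers. FOCS 2016.
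- [ALRW17] A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. SODA 2017.
- [AR15] A. Andoni, I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
- [Asy25] Manuscript on query time versus space trade-offs for KDE via asymmetric hashing, c. 2025. Quoted from memory; no proof here relies on it.
- [BDGL16] A. Becker, L. Ducas, N. Gama, T. Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. SODA 2016.
- [BS80] J. Bentley, J. Saxe. Decomposable searching problems I. J. Algorithms, 1980.
- [CCLPT15] D. Cheng, Y. Cheng, Y. Liu, R. Peng, S.-H. Teng. Spectral sparsification of random-walk matrix polynomials. arXiv:1502.03496.
- [Chr17] T. Christiani. A framework for similarity search with space-time tradeoffs using locality-sensitive filtering. SODA 2017.
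- [CKNS20] M. Charikar, M. Kapralov, N. Nouri, P. Siminelakis. Kernel density estimation through density constrained near neighbor search. FOCS 2020.
- [CS17] M. Charikar, P. Siminelakis. Hashing-based-estimators for kernel density in high dimensions. FOCS 2017.
- [DGGP19] D. Durfee, Y. Gao, G. Goranci, R. Peng. Fully dynamic spectral vertex sparsifiers and applications. STOC 2019.
- [DIIM04] M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
- [DJSSW22] Y. Deng, W. Jin, Z. Song, X. Sun, O. Weinstein. Dynamic kernel sparsifiers. Preprint, 2022.
- [LMS25] S. Laenen, P. Macgregor, H. Sun. Dynamic similarity graph construction with kernel density estimation. ICML 2025; arXiv:2507.01696.
- [LSXYZ22] J. Liang, Z. Song, Z. Xu, J. Yin, D. Zhuo. Dynamic maintenance of kernel density estimation data structure: from practice to theory. Preprint, 2022.
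- [MS23] P. Macgregor, H. Sun. Fast approximation of similarity graphs with kernel density estimation. NeurIPS 2023.
- [SZ19] H. Sun, L. Zanetti. Distributed graph clustering and sparsification. ACM Trans. Parallel Comput., 2019.
- [Tro12] J. Tropp. User-friendly tail bounds for sums of random matrices. Found. Comput. Math., 2012.

## A Omitted Detail from Section 2

*Proof of Lemma 2.1.* Put $W=24/\sigma$. Consider the hash $x\mapsto\lfloor(\langle g,x\rangle+u)/W\rfloor$, where $g$ is standard Gaussian and $u$ is uniform in $[0,W]$. It separates $x$ and $y$ with probability $\mathbb E\min\{1,|\langle g,x-y\rangle|/W\}$. This is at most $1/W$ at distance at most $1$, and at least $0.3$ at distance at least $W$.

Define cells by $\lceil12\ln N\rceil$ independent hashes. The collision probabilities in these two cases become at least $N^{-\sigma}$ and at most $N^{-4}$. Discard a point if it is farther than $W$ from the first point of its cell. The probability that any point is discarded is at most $2N^{-2}$, and we can take $\Delta=4W^2$. ∎

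*Proof of Lemma 2.2.* Put $\ell=\kappa\ln N$, $r_0=1-\alpha/\tau$, $c=\sqrt{1-r_0^2}$ and

$$
t_1=\frac{\sqrt{\rho_2}+r_0\sqrt{\rho_1}}c,\qquad t_2=\frac{\sqrt{\rho_1}+r_0\sqrt{\rho_2}}c,
$$

$$
J(r)=t_1^2+\frac{(t_2-rt_1)^2}{1-r^2}=\frac{(t_1+t_2)^2}{2(1+r)}+\frac{(t_1-t_2)^2}{2(1-r)} .
$$

Substitution gives

$$
t_2-r_0t_1=c\sqrt{\rho_1},\qquad J(r_0)=t_1^2+\rho_1=t_2^2+\rho_2,\qquad J(1-s/\tau)-J(r_0)=\Gamma(\tau,s).\tag{A.1}
$$

Take $\lceil\ell^3e^{\ell J(r_0)}\rceil$ independent standard Gaussian vectors $g$. A left vector $u$ passes $g$ if $\langle g,u\rangle\ge\sqrt{2\ell}\,t_1$. A right vector $v$ passes $g$ if $\langle g,v\rangle\ge\sqrt{2\ell}\,t_2$. The Gaussian tail bound and (A.1) give (a).

Let $p(r)$ be the probability that both vectors pass when $\langle u,v\rangle=r$. It is non-decreasing in $r$ by Slepian's inequality. Integrating the bivariate density over a square of side $\ell^{-1/2}$ at the corner of the acceptance region gives $p(r_0)=\Omega(e^{-\ell J(r_0)}/\ell)$. Hence (b) fails with probability $e^{-\Omega(\ell^2)}$.

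For $a,b\ge0$, the exponential Markov inequality gives

$$p(r)\le\exp\big(\ell\,(a^2+b^2+2rab-2at_1-2bt_2)\big).$$

Let $r=1-s/\tau$. The choice $(a,b)=(\sqrt{\rho_2},\sqrt{\rho_1})/c$ gives $p(r)\le e^{-\ell(J(r_0)+\beta(s-\alpha))}$, which proves (c). For $-1<r\le r_0$, the choice $(a,b)=(t_1-rt_2,\ t_2-rt_1)/(1-r^2)$ is non-negative and gives $p(r)\le e^{-\ell J(r)}$. This proves (d). ∎

*Proof of Lemma 2.4.* The degree bounds follow by comparing diagonal entries, since $\deg_G(x)=1+L_G(x,x)$. The Courant–Fischer theorem then gives

$$\lambda_{h+1}(G)\ge\frac{\lambda_{h+1}(F)/C-\theta}{C+\theta}.$$

By Markov's inequality and a union bound, $\mathbf 1_{\mathcal E}\,w_G(S_i)\le20hC\,w_F(S_i)$ for all $i$ with probability at least $19/20$. Volumes are preserved up to a constant factor, so the conductance bounds follow. ∎

## B Omitted Detail from Section 3

### B.1 Online Centres

*Proof of Lemma 3.3.* We use a chain of identical *stages*. Each stage keeps some of the points it receives and forwards the rest to the next stage. Put $\xi=\delta/(4\Delta)$.

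The first point received by a stage forms a group, and is its own witness. The stage then works in epochs. If it has received $t$ points, these form the witness set of a new group, and the epoch consists of the next $\lceil\xi t\rceil\le t$ points. A point of the epoch joins the group if $\|x-m\|^2\le V+\delta$, and is forwarded otherwise. Running sums give $m$ and $V$, and each stage opens $O(\log N)$ groups. It remains to show that a stage keeps a constant fraction of its points, for then there are $O(\log N)$ stages.

Consider a complete epoch with $t\ge1/\xi$ that keeps less than a $\xi$ fraction of its points. Since $V\le\Delta/2$, the average of $\|x-m\|^2$ over the epoch is at least $(1-\xi)(V+\delta)\ge V+3\delta/4$. The epoch makes up a fraction $\varphi\in[\xi/2,2\xi]$ of the next witness set, and the mean moves by squared distance at most $\varphi^2\Delta$. The next variance is therefore at least

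$$V+\tfrac34\varphi\delta-\varphi^2\Delta\ge V+\xi\delta/8 .$$

This cannot happen in $\lceil8\Delta/(\xi\delta)\rceil$ consecutive epochs. An epoch at most doubles $t$. So if the stage receives $T$ points and $T$ exceeds a constant, one of its last $O(1)$ complete epochs keeps at least $\xi^2t=\Omega(T)$ points. For bounded $T$, the first point suffices. ∎

### B.2 The Exponent

*Proof of Lemma 3.4.* For a fixed sum $\rho_1+\rho_2$, the function $\Gamma$ increases with $\sqrt{\rho_1\rho_2}$. We may therefore assume $\rho_1=\gamma$ and $\rho_2=\gamma+\alpha$. Put $\chi=\sqrt\gamma$, so that $1+\chi^2=4\chi$. Use the notation of (A.1), with $r=1-s/\tau$. Then

$$
t_1^2-t_2^2=\alpha,\qquad \Gamma(\tau,\tau)+\gamma=t_2^2,\qquad
\Gamma(\tau,s)+\gamma=\frac{\big(\chi c+(r_0-r)t_1\big)^2}{1-r^2}\ge4\chi ct_1\,\frac{s-\alpha}{\tau}.
$$

Suppose the first alternative fails. Then $t_1<1$, and it suffices to show that $\tau\le4\chi ct_1$.

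Since $t_1\ge\chi\ge\chi^2$, we have $(t_1-1)(t_1-\chi^2)\le0$, that is, $t_1^2+\chi^2\le4\chi t_1$. Since $c^2+r_0^2=1$, Cauchy–Schwarz gives

$$c\,(t_1^2-\chi^2)+r_0\cdot2\chi t_1\le t_1^2+\chi^2\le4\chi t_1 .$$

Consequently

$$
\alpha=t_1^2-(r_0t_1+\chi c)^2=c\big[c\,(t_1^2-\chi^2)-2\chi r_0t_1\big]\le4\chi ct_1(1-r_0).
$$

Dividing by $1-r_0=\alpha/\tau$ finishes the proof. ∎

We also need three elementary properties of $\Gamma$, valid for $\tau\ge\alpha$ and $\alpha\le s<2\tau$.

- $\Gamma(\tau,s)\ge0$, because $\alpha(2\tau-s)\le s(2\tau-\alpha)$ and $\rho_+\ge\rho_-$.
- $\Gamma(\tau,s)$ is non-increasing and convex in $\tau$. Indeed, for $j=1,2$, its $j$th derivative is $(-1)^j$ times a non-negative multiple of
$$\frac{\rho_+s}{\alpha(2\tau-s)^{j+1}}-\frac{\rho_-\alpha}{s(2\tau-\alpha)^{j+1}}\ge0 .$$
- $\Gamma(\tau,\tau)$ is convex in $\tau$, because $(\tau-\alpha)/(2\tau-\alpha)$ is concave.

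### B.3 Proof of Lemma 3.2

**Reductions.** Let $\phi(s_0)=w$, and let $-t<0$ be the slope of a supporting line of $\ln\phi$ at $s_0$. With $w'=e^{-ts_0}$, we have $e^{-ts}/w'\le\phi(s)/w$ for all $s$. Taking $s=0$ shows that $w'\ge w$. The Gaussian kernel $e^{-ts}$ with threshold $w'$ therefore defines the same reporting task, meets the size condition, and has no larger $\mathcal W/w$. So assume $k$ is Gaussian.

If $w\le1/N$, we check all pairs. Otherwise, rescale so that $k=N^{-s}$ at squared distance $s$, and write $w=N^{-\alpha_0}$ with $\alpha_0\le1$. Choose $\zeta\in[0,\alpha_0]$ with $N_1\le N^{1-\zeta}$ and $N_2\le N^{1-\alpha_0+\zeta}$. Put

$$\alpha=\alpha_0+\sigma,\qquad\rho_1=\gamma+\zeta,\qquad\rho_2=\gamma+\alpha-\zeta .$$

Take $\Delta$ from Lemma 2.1. Let $\Lambda$ bound $\Gamma$ and $|\partial_s\Gamma|$ on $\alpha\le s\le\tau\le2\Delta+2$. It depends only on $\sigma$. Choose a small constant $\delta\le\min\{\sigma/2,\gamma/4\}$, and $\kappa=1/K$ for a large constant integer $K$, such that

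$$\Lambda\big(4\delta+\kappa(2\Delta+3)\big)\le\sigma\tag{B.1}$$

and each filter family below has at most $N^\sigma$ members.

**The structure.** We use $\widetilde O(N^\sigma)$ independent copies of the following forest. The cells of Lemma 2.1 are the *buckets* of depth $0$. A bucket of depth $i-1<K$ groups its right points by Lemma 3.3. For each group, with centre $m$, and all positive multiples $a,b\le\Delta+\delta$ of $\delta$, it has a *block* of level $i$. This block contains:

- the bucket's current left points with $a-\delta\le\|q-m\|^2<a$;
- the group's members with $b-\delta\le\|x-m\|^2<b$.

Every pair of the bucket lies in exactly one block. The block has *label* $\tau=\max\{a+b,\alpha\}$, and maps its points to

$$
\hat q=\tau^{-1/2}\Big(\sqrt2\,(b/a)^{1/4}(q-m),\ \sqrt{\tau-a-b},\ *,\ 0\Big),
$$

$$
\hat x=\tau^{-1/2}\Big(\sqrt2\,(a/b)^{1/4}(x-m),\ \sqrt{\tau-a-b},\ 0,\ *\Big).
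$$

The starred entries make these unit vectors, which is possible because $2\sqrt{ab}\le a+b$. A pair at squared distance $s$ has gap

$$a+b-2\langle q-m,x-m\rangle\in[s,s+2\delta].$$

There is one exception. If the block that produced the bucket has a smaller label, the new block inherits that label and that map. Thus labels never increase down the forest.

Each block draws a fresh family from Lemma 2.2, with its label as $\tau$. The points passing a filter form a bucket of depth $i$. In the buckets of depth $K$, the *leaves*, we check every pair when it appears, and report it if it is close enough and new.

An inserted point is pushed down the forest. When a group is opened, the bucket's current left points are pushed into the new blocks. A deleted point is removed by following stored pointers. A pair with $s\le\alpha_0$ always has gap at most $\alpha$. By Lemmas 2.1 and 2.2(b), it is reported on time with high probability.

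**Cost of storing points.** A point joins $\widetilde O(1)$ blocks per bucket, and $K$ is constant. By Lemma 2.2(a), the expected cost is $N^{O(\sigma)}(N_1N^{\rho_1}+N_2N^{\rho_2})\le N^{1+\gamma+O(\sigma)}$.

It remains to count the pairs in the leaves of one forest, with multiplicity. The filters of a block are independent of its contents, so the bounds of Lemma 2.2 multiply across levels.

**Pairs at squared distance $s<\alpha+\gamma$.** Such a pair lies in an expected $\widetilde O(N^{\gamma+\alpha-s})$ leaves, by the following cases.

- For $s\ge\alpha$, Lemma 2.2(c) gives $\widetilde O(1)$.
- For $\alpha/2\le s<\alpha$, use Lemma 2.2(c) with $\beta\le(\rho_1+\rho_2)/\alpha=1+2\gamma/\alpha$.
- For $s<\alpha/2$, use Lemma 2.2(a) with $\min\{\rho_1,\rho_2\}\le\gamma+\alpha/2$.

These pairs contribute $\widetilde O(N^{\gamma+\sigma}\mathcal W/w)$ in total.

**The remaining pairs.** Divide their squared distances into $O(1)$ intervals $[s,s+\delta)$ with $\alpha+\gamma\le s\le\Delta$, and fix one. Also fix one of the $O(1)$ label sequences $\tau_1\ge\dots\ge\tau_K$. Let $Y$ be the expected number of pairs from this interval in leaves with this label history. If $s\ge2\tau_K$ then $Y=0$, because antipodal vectors share no filter. Otherwise put $\tau_i^+=\max\{\tau_i,s\}$ and $\bar\tau=\kappa\sum_i\tau_i^+\ge s$. We bound $Y$ in two ways.

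First, the interval contains at most $N^{s+\delta}\mathcal W$ pairs. Lemma 2.2(d), with monotonicity and convexity in $\tau$, gives

$$Y\le\widetilde O\big(\mathcal W\,N^{s+\delta-\Gamma(\bar\tau,s)}\big).\tag{B.2}$$

For the second bound, let $E_i$ be the expected number of pairs, at all distances, in level-$i$ blocks with history $\tau_1,\dots,\tau_i$. Then $E_1\le N^{2-\alpha_0}$.

Suppose $\tau_{i+1}\ge s$, and let $q$ form a pair in a level-$(i+1)$ block with this label. Let $S$ be the witness set of that block's group. Since $\tau_{i+1}>\alpha$,

$$
\tau_{i+1}\le a+b\le\|q-m\|^2+V+3\delta=\frac1{|S|}\sum_{y\in S}\|q-y\|^2+3\delta .
$$

Squared distances are at most $\Delta$. Hence at least $\delta|S|/\Delta$ witnesses have squared distance at least $\tau_{i+1}-4\delta$ from $q$. Each of them forms a pair with $q$ in the bucket, because right points are never deleted.

The group has at most $|S|$ members, and the bucket has $\widetilde O(1)$ groups. So the number of pairs in its blocks of label $\tau_{i+1}$ is at most $\widetilde O(1)$ times its number of pairs at squared distance at least $\tau_{i+1}-4\delta$. Lemma 2.2(d) now gives

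$$
E_{i+1}\le\widetilde O\big(E_i\,N^{-\kappa\Gamma(\tau_i,\tau_{i+1}-4\delta)}\big)\le\widetilde O\big(E_i\,N^{-\kappa\Gamma(\tau_i,\tau_i)+\kappa\Lambda(\tau_i-\tau_{i+1}+4\delta)}\big).
$$

Let $j$ be the last index with $\tau_j\ge s$, or $j=1$ if there is none. Apply this recurrence for $i<j$; the differences $\tau_i-\tau_{i+1}$ telescope. From level $j$ on, follow only the pairs in our interval. Level $j$ multiplies their expected number by $\widetilde O(1)$. Each later level has $\tau_i^+=s$, and multiplies it by $\widetilde O(N^{-\kappa\Gamma(s,s)})$. The missing term for level $j$ is at most $\kappa\Lambda$, so (B.1) and convexity give

$$
Y\le\widetilde O\big(N^{2-\alpha_0+\sigma-\kappa\sum_i\Gamma(\tau_i^+,\tau_i^+)}\big)\le\widetilde O\big(N^{2-\alpha_0+\sigma-\Gamma(\bar\tau,\bar\tau)}\big).\tag{B.3}
$$

Apply Lemma 3.4 at $\bar\tau$. In its first case, (B.3) is at most $N^{1+\gamma+O(\sigma)}$. In its second case, (B.2) is at most $N^{\gamma+O(\sigma)}\mathcal W/w$. ∎

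### B.4 Proof of Theorem 3.1

We may assume $\varepsilon\ge1/n$, since otherwise exact sums are fast enough. Consider one batch. The sum $Z_\mu(q)$ has mean $\mu_q$, and its terms are independent and at most $2\mu/L$. By Bernstein's inequality, with high probability,

$$|Z_\mu(q)-\mu_q|\le\tfrac\varepsilon4\max\{\mu_q,\mu\}$$

for all levels, queries and times. This has four consequences.

- A query descends from level $\mu$ only if $\mu_q\le4\mu/3$.
- It stops descending at a level $\mu>1$ only if $\mu_q\ge3\mu/4$.
- It ascends from level $\mu$ only if $\mu_q\ge3\mu$.
- It rests at level $\mu$ only if $\mu_q\le16\mu/3$.

So a resting query has $\mu\le2\max\{\mu_q,1\}$, which gives the stated accuracy. One data point adds at most $1$ to $\mu_q$, so $\mu_q\le7\mu$ whenever $q$ is at level $\mu$. A query enters each level at most twice.

For the running time, consider the ideal execution in which no reporter errs. Given the samples, its update sequences are independent of the reporters' randomness, so Lemma 3.2 applies. The real execution agrees with it with high probability.

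Each reporter has $N_1\le2n$ and, with high probability, $N_2\le wN$ for some $N=\Theta(n\log n)$. Its weight $\mathcal W$ involves only sampled points inserted while $\mu_q\le7\mu$. This time range does not depend on the sample, so

$$\mathbb E\,\mathcal W=O\big(n\cdot\mu\cdot w/\mu\big)=O(nw).$$

There are $\widetilde O(\varepsilon^{-2})$ reporters, so the batch takes expected time $\varepsilon^{-2}n^{1+\gamma+O(\sigma)}$.

To remove the expectation, run $O(\log n)$ independent copies, and stop any copy that exceeds twice this bound. With high probability one survives, and we use the estimates of the first surviving copy. A phase with $m$ queries has $\lceil m/n\rceil$ batches, and a query takes part in $O(\log n)$ phases. The theorem follows on taking $\sigma$ small. ∎

## C Omitted Detail from Section 4

### C.1 Running Time Analysis

*Proof of Lemma 4.2.* By symmetry, assume $\mu=\mu_1$. Use a reporter with threshold $w/R$. Its right points are $B$, and its left points are the members of $A$ whose current scale is $\mu$. At each insertion we update the scales and the left points first. Every pair of our type is then reported when it appears. We discard other reports, using the stored history of scales.

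Let $p\le R^4w/\mu$ be the product of the two rates. With high probability $N_1N_2=\widetilde O(pn^2+n)$. This is at most $(w/R)N^2$ for $N=nR^3$, since $w\ge1/(nR)$. A vertex of scale $\mu$ has degree at most $3R\mu$, so $\mathbb E\,\mathcal W\le3R\mu np\le3R^5wn$. Now apply Lemma 3.2. ∎

*Proof of Lemma 4.4.* Use Lemma 4.2 on $X\times B^*$, and in each trial on $A_i\times B_i$, $A_{i+1}\times B_i$ and $A_i^*\times B_i$. This identifies the active rows and the $i$-heavy members of $B_i$. It also gives the list of possible moves from each vertex at each step. These lists only grow. Their expected total size, and hence the expected number of walkers, is at most $n^{1+\gamma+O(\sigma)}$.

We maintain the walks by reservoir sampling. When a list gains an entry, each walker using that list independently switches to it, with probability equal to its share of the new total weight. A walker that switches redraws the rest of its walk. A stopped walker continues when its column becomes heavy, and a walker facing an empty list waits. By induction, given the samples, the walks at any fixed time are independent and have the prescribed law.

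The weights in a list are within a factor $R$ of each other, so its switching probabilities sum to at most $1+\ln(nR)$. Each arrival at a vertex therefore leads to $O(\log n)$ choices of the next step in expectation. Walks have $O(1)$ steps, so each walker is redrawn $\widetilde O(1)$ times in expectation. We find the switching walkers by geometric skipping, and make weighted choices using prefix sums. The cost is $\widetilde O(1)$ per list entry and per redraw. ∎

### C.2 Proof of Correctness

*Proof of Lemma 4.3.* Fix a time and a type. Write $r_q=M(q,X)$ and $c_x=M'(X,q')|_{q'=x}$ for the row sums of $M$ and the column sums of $M'$. Call a probability *negligible* if it is at most $\exp(-R^{\Omega(1)})$.

The entries of $M$ are at most $w$. By Chernoff bounds, the pilot samples satisfy the following except with negligible probability:

- active rows have $r_q\ge\mu/(2R^2)$, and inactive rows have $r_q\le2\mu/R^2$;
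- for $i<I$, the $i$-heavy columns have $c_x\ge wR^{i+2}/2$, and the others have $c_x\le2wR^{i+2}\le2\mu/R^2$.

Fix such pilot samples. Call a column *light* if $c_x\le2\mu/R^2$.

**Step 1: an ideal graph.** Define a measure on walks $(q_0,x_0,q_1,\dots,x_I,q_{I+1})$ as follows. Give $(q_0,x_0)$ mass $M'_{q_0x_0}$, and take each later step with probability proportional to $M'$, among all vertices. Every pair $(q_i,x_i)$ or $(q_{i+1},x_i)$ then has marginal $M'$. All the pairs $(q_i,q_{i+1})$ have a common marginal.

Let $j$ be the first index such that $j=I$ or $x_j$ is not $j$-heavy. Put the mass of each walk on both $\{q_0,q_1\}$ and $\{q_0,x_j\}$. Let $H^*$ be the resulting graph, summed over the types. Applying Cauchy–Schwarz along each walk gives

$$L_{H^*}\preceq O(1)\,L_F.\tag{C.1}$$

For the converse, fix $f:X\to\mathbb R$ and put

$$\psi(q,x)=\min\{f(q)^2,\ (f(q)-f(x))^2\}.$$

Either $j=I$, or $x_j$ is light. In both cases

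$$
\sqrt{\psi(q_I,x_I)}\le\sum_{i<I}|f(q_i)-f(q_{i+1})|+|f(q_0)-f(x_j)|+\sum_{i<I}\mathbf 1[x_i\text{ light}]\,|f(x_i)| .
$$

Square this inequality and integrate over walks. The first two parts contribute $O(f^\top L_{H^*}f)$. The last part contributes $O\big(\sum_{x\text{ light}}c_xf(x)^2\big)=O(f^\top Df/R^2)$. This bounds $\sum_{q,x}M'_{qx}\psi(q,x)$.

Inactive rows add at most $\sum_{q\text{ inactive}}r_qf(q)^2\le2f^\top Df/R^2$. The ignored pairs add at most $f^\top Df/R$. Summing over the types,

$$\sum_{q,x}k(q,x)\,\psi(q,x)=O\big(f^\top(L_{H^*}+D/R)f\big).$$

Finally, $(f(q)-f(x))^2\le2\psi(q,x)+2\psi(x,q)$. This is clear if either minimum equals the squared difference, and otherwise it is the inequality $(a-b)^2\le2a^2+2b^2$. Hence

$$L_F\preceq O(1)\,(L_{H^*}+D/R).\tag{C.2}$$

**Step 2: no vertex is overloaded in a trial.** Except with negligible probability, the samples of a trial satisfy

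$$
\begin{aligned}
M(q,B_i)&=(1\pm R^{-1/3})\,\pi_ir_q&&\text{for active }q,\\
M'(A_l,x)&=(1\pm R^{-1/3})\,R^{-l}c_x&&\text{for }i\text{-heavy }x\text{ and }l\in\{i,i+1\},\\
R^iM'(A_i,x)&\le2c_x+wR^{i+1}&&\text{for all }x.
\end{aligned}\tag{C.3}
$$

These are Chernoff bounds. In the first two lines, either the rate is $1$ or the mean is at least $wR/2$.

Condition on such samples. By induction on $i$, the expected mass of long walkers reaching $x\in B_i$ in layer $i$ is at most

$$(1+o(1))\,R^iM'(A_i,x)/\pi_i .$$

For $i=0$ this is the launched mass. For the inductive step, an $i$-heavy column $x$ holds mass at most $(1+o(1))c_x/\pi_i$, and sends at most $(1+o(1))R^{i+1}M'_{qx}/\pi_i$ to each $q\in A_{i+1}$. So $q$ receives at most $(1+o(1))R^{i+1}r_q$. It sends at most $(1+o(1))R^{i+1}M'_{qx'}/\pi_{i+1}$ to each $x'\in B_{i+1}$, as required.

The expected mass stopping at $x$ in a layer $i<I$ is therefore $O(wR^{i+2}/\pi_i)=O(\mu/R^2)$. In layer $I$ it is $O(c_x+\mu)$: it equals $c_x$ if $I=0$, and $wR^{I+1}\le\mu$ otherwise. The mass launched by a row $q$ is $O(r_q)$, and so is the expected mass of short walkers ending at $q$.

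Thus every vertex $u$ has conditional expected degree $O(\deg(u))$ in the trial. The walkers are independent and have mass at most $\mu$, while every vertex they touch has $\deg(u)\ge\mu$. Except with negligible probability, every vertex $u$ therefore has degree at most $R\deg(u)$ in the trial. Call a trial *good* if this and (C.3) hold. The Laplacian of a good trial is at most $2RD$.

**Step 3: averaging.** Fix a stopped walk $(q_0,x_0,\dots,q_j,x_j)$. Given samples satisfying (C.3), the expected mass of long walkers following it is its ideal mass multiplied by

$$(1\pm o(1))\prod_{i\le j}\frac{\mathbf 1[q_i\in A_i]}{R^{-i}}\cdot\frac{\mathbf 1[x_i\in B_i]}{\pi_i}.$$

The samples are independent, so the product has mean one. The same holds for short walkers, with the single factor $\mathbf 1[x_0\in B_0]/\pi_0$.

Let $H'$ be $H$ with each bad trial replaced by the empty graph. Then $H'=H$ with high probability. All total weights above are $n^{O(1)}$, and bad trials have negligible probability. Hence

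$$\tfrac12L_{H^*}-D/R\preceq\mathbb EL_{H'}\preceq2L_{H^*}.$$

Together with (C.1), the upper bound gives the cut condition of Definition 2.3. Moreover, $L_{H'}$ is a sum of independent matrices, each at most $2D/R^2$. Apply Lemma 2.5 with $B=\mathbb EL_{H'}+D/R$ and $\varepsilon=1/2$. Combined with (C.1) and (C.2), this gives the spectral condition. ∎

## D Omitted Detail from Section 5

### D.1 The Sampler

*Proof of Lemma 5.2.* Rescale so that $k=n^{-s}$ at squared distance $s$, and assume that $1/(2\sigma)$ is an integer. We use Poisson thinning, separately on several ranges of $s$.

For $s>1/2$, propose $\mathrm{Poisson}(\lambda|S|/\sqrt n)$ uniform points of $S$. Accept a proposal in this range with probability $\sqrt n\,k(z,x)$.

For each $a\in\{\sigma,2\sigma,\dots,1/2\}$ we handle the range $(a-\sigma,a]$, with $s=0$ included in the first range. Take $\widetilde O(n^\sigma)$ independent partitions of the stream by Lemma 2.1. In a cell with first point $m$, map $x$ to the unit vector

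$$\sqrt{2/\tau}\,\Big(x-m,\ \sqrt{\tau/2-\|x-m\|^2}\Big).$$

For a large enough constant $\tau$, a pair at squared distance $s$ has gap in $[s,s+\sigma]$.

Take $K$ independent families from Lemma 2.2, with $\kappa=1/K$, $\alpha=a+\sigma$ and $\rho_1=\rho_2=\alpha(2\tau-\alpha)/(2\tau)\le\alpha$. Then $\beta=1$, and the left and right tests coincide. Choose the constant $K$ so that each family has at most $n^\sigma$ filters.

A bucket is specified by a cell and one filter from each family. We store each point of $S$ in all its buckets, whose expected number is $n^{a+O(\sigma)}$. Let $\nu(z,x)$ be the number of buckets shared by $z$ and $x$. It has three properties.

- With high probability, $\nu\ge1$ for all pairs with $s\le a$.
- For all pairs, $\mathbb E\,\nu\le n^{a+O(\sigma)}k(z,x)$, by Lemma 2.2(c).
- It can be computed in time $n^{O(\sigma)}$, as a sum over partitions of products of $K$ intersection sizes.

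On a query, propose $\mathrm{Poisson}(\lambda n^{\sigma-a}|b|)$ uniform points from each bucket $b$ of $z$. Then $x$ is proposed $\mathrm{Poisson}(\lambda n^{\sigma-a}\nu(z,x))$ times, independently of other points. If its distance is in range, accept each proposal with probability $k(z,x)/(n^{\sigma-a}\nu(z,x))\le1$.

Provided the first property holds, the output has the required law, whatever the hash functions are. Operations chosen from earlier outputs are therefore independent of the hash functions, up to this failure event. The three properties then give the expected query time. ∎

### D.2 Proof of the First Statement of Theorem 5.1

**Thresholds.** At any given time, the number of live copies in a test sample drawn at threshold $\mu$ is Poisson with mean $L_0(e(u)-1)/\mu$. With high probability it is below $2L_0$ whenever $e(u)-1<\mu$, and at least $2L_0$ whenever $e(u)-1>4\mu$. Hence $e(u)\le9\mu(u)$ at all times, and $\mu(u)\le e(u)$ after each update. Condition on such a history of thresholds. The edges are drawn with separate randomness.

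**Approximation.** At a fixed time, the edge counts are independent, and each pair has expected weight $k(x,z)$. A single edge has weight at most $2\min\{\deg(x),\deg(z)\}/L$, so its Laplacian is at most $4D/L$. Lemma 2.5 extends to Poisson counts, which are limits of sums of independent Bernoulli variables. Apply it with $B=L_F+n^{-\sigma}D$, and then apply Lemma 2.6, both with accuracy a small multiple of $\varepsilon$. The output $(1+\varepsilon,n^{-\sigma})$-approximates $F$.

**Running time.** Fix an interval with halves $B,B'$, and a point $z\in B'$. Let $B_\mu$ be the set of points of $B$ whose threshold is ever $\mu$. Order these points by the time at which they reach that threshold. When $x$ reaches it, all later members of $B_\mu$ are live, and $e(x)\le9\mu$. Therefore

$$\sum_{x,y\in B_\mu}k(x,y)\le18\mu n .$$

The Gaussian kernel is positive definite and $k(z,z)=1$, so Cauchy–Schwarz gives

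$$k(z,B_\mu)\le\sqrt{18\mu n}.$$

Also, the points of $B$ that are live at some time when $\mu(z)=\mu$ have total weight at most $9\mu$ to $z$. Each pair is redrawn $O(\log n)$ times. The expected number of edges ever drawn between $z$ and $B$ is thus at most

$$
O(L\log n)\sum_{\mu\in\{1,2,4,\dots,n\}}\frac{9\mu+\sqrt{18\mu n}}{\mu}=\widetilde O(L\sqrt n).
$$

Each point belongs to $O(\log n)$ intervals, and changes its threshold $O(\log n)$ times in each. So it causes $\widetilde O(1)$ sampler operations, and its test samples have expected total size $\widetilde O(1)$. We charge the removal of an edge or a sampled copy to its creation. By Lemmas 5.2 and 2.6, a phase of $\Theta(n)$ updates takes expected time $n^{3/2+O(\sigma)}$. Taking $\sigma$ small completes the proof. ∎
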